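\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cnorm}[2]{\lVert #1\rVert_{(#2)}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\poly}{poly}
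\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Classical Approximation of Output Probabilities\\ of Constant-Time Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ qudits that start in a product state and evolve for time $T$
under a time-dependent $k$-local Hamiltonian of bounded strength per site. For
every fixed $T$, with no assumption on the geometry, we approximate any output
probability to additive error $\eps$ in classical time polynomial in the input
size and $1/\eps$. The algorithm is deterministic on bounded-degree interaction
graphs and randomized otherwise. It also handles marginal probabilities, the
Loschmidt echo, and the modulus of the mean value of any product observable.
Polynomial time was previously known for constant-depth circuits and for
evolution times below a threshold. The proof reduces the problem to complex
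mean values of observables close to the identity, for which we establish a
zero-free region of constant size at every fixed time.
\end{abstract}

\section{Introduction}

The basic quantity produced by an analog quantum simulator is an output
probability. If $n$ qudits start in a product state $\ket\psi$ and evolve by a
unitary $U$, then measuring them returns the string $x$ with probability
\[
  p(x)=\abs{\bra xU\ket\psi}^2.
\]
The device estimates $p(x)$ to additive error $\eps$ from $O(\eps^{-2})$ runs,
while direct classical evaluation takes exponential time. Classical algorithms
face two barriers. Exact evaluation is $\#\mathrm P$-hard even for
constant-depth circuits \cite{TD04}, and additive approximation is
$\mathsf{BQP}$-complete for circuits of polynomial depth.

This leaves additive approximation at small depth or short time. For
constant-depth circuits, Bravyi, Gosset, and Movassagh \cite{BGM21} gave a
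polynomial-time algorithm in two dimensions and a subexponential one for
arbitrary connectivity. Quasipolynomial algorithms followed, in three
dimensions \cite{CC21} and then for arbitrary connectivity \cite{BGL24}. Very
recently, Coudron, Gullans, Nelson, Rajakumar, and Tan \cite{CGN26} obtained
deterministic polynomial time for every fixed depth.

Less is known for Hamiltonian evolution. Wild and Alhambra \cite{WA23}
approximate \emph{local} observables at any fixed time. Their algorithm for the
Loschmidt echo, which is an output probability, works only below a threshold
time set by the convergence of a cluster expansion. The circuit algorithms do
not close the gap, because even on a lattice the known circuit approximations
of constant-time evolution have depth growing with $n$ \cite{HHKL18}. To our
knowledge, it has remained open whether output probabilities can be estimated
in polynomial time at an arbitrary fixed time.

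We show that they can, even with all-to-all interactions. Our reduction resembles
the method of Li and Yang \cite{LY26} for the total variation distance between
spin systems. They expand a nonsmooth expectation in partition functions at
complex activities, and they use damping to show that a complex oracle of
constant radius is enough for additive accuracy. We construct such an oracle for
quantum dynamics, and combine it with analytic continuation for output
probabilities and with their damping-and-enumeration step for noisy readout.

\subsection{Main results}

\subsubsection{Models and problems}

Let $V=\{1,\dots,n\}$ be a set of sites, each with state space $\C^q$. We write
$\norm\cdot$ for the operator norm of a matrix and the Euclidean norm of a
vector.

\paragraph{Schedules.}
A \emph{schedule} of locality $k$ and duration $T$ consists of a nonempty
family $\cE$ of nonempty subsets of $V$, each of size at most $k$, and Hermitian
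operators $h_X(t)$ acting on the sites of $X\in\cE$, such that
\begin{equation}
  \sum_{X\ni i}\norm{h_X(t)}\le1
  \qquad(i\in V,\ 0\le t\le T).
  \label{eq:strength}
\end{equation}
The operators are constant on each of $\ell$ consecutive time intervals and are
given as explicit matrices. Put $H(t)=\sum_Xh_X(t)$, and let $U=U(T)$, where
$\dot U=-\iu H(t)U$ and $U(0)=I$. The \emph{size} of the schedule is
$L=n+\ell\abs\cE$. Its \emph{degree} is the largest number of sets in $\cE$
that contain one site.

A circuit of depth $d$ with $k$-site gates is a schedule of duration $\pi d$
and degree at most $d$. After rescaling time, \eqref{eq:strength} also covers
bounded-degree Hamiltonians, summable power-law interactions, and pair
couplings of order $1/n$ between all sites. Any number of one-site gates may be
inserted between the intervals, since they can be commuted to the end.

\paragraph{Mean values.}
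For a product unit vector $\ket\psi=\bigotimes_i\ket{\psi_i}$ and a product
operator $O=\bigotimes_iO_i$, not necessarily Hermitian, define
\[
  Z(O)=\bra\psi U^\dagger OU\ket\psi.
\]

\begin{problem}[Additive approximation]\label{prob:add}
\leavevmode
\begin{itemize}[leftmargin=2.4em]
\item \emph{Input:} A schedule, a product state $\ket\psi$, a product operator
$O$ with $\norm{O_i}\le1$ for all $i$, and $\eps\in(0,1)$.
\item \emph{Output:} A number within $\eps$ of $\abs{Z(O)}$.
\end{itemize}
\end{problem}

\begin{problem}[Relative approximation at radius $\delta$]\label{prob:rel}
\leavevmode
\begin{itemize}[leftmargin=2.4em]
\item \emph{Input:} A schedule, a product state $\ket\psi$, a product operator
$O$ with $\norm{O_i-I}\le\delta$ for all $i$, and $\eps\in(0,1)$.
\item \emph{Output:} A number $\widehat Z\in\C$ with
$\abs{\widehat Z-Z(O)}\le\eps\abs{Z(O)}$.
\end{itemize}
\end{problem}

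\subsubsection{Our results}

\paragraph{Output probabilities.}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $q\ge2$, $k\ge1$, and $T>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Problem~\ref{prob:add} has a randomized classical algorithm with failure
probability at most $\zeta$ and running time
$\poly_{q,k,T}(L,1/\eps)\log(2/\zeta)$.
\item For every fixed $\Delta$, on schedules of degree at most $\Delta$, it has
a deterministic algorithm with running time $\poly_{q,k,T,\Delta}(L,1/\eps)$.
\end{enumerate}
\end{theorem}

We call a task \emph{tractable} if it has algorithms of both kinds.

\begin{corollary}\label{cor:main}
For fixed $q,k,T$, it is tractable to approximate each of the following to
additive error $\eps$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the probability of a given outcome on a given set of sites, of any size;
\item the overlap $\abs{\bra\phi U\ket\psi}^2$ with a product state $\ket\phi$,
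and in particular the Loschmidt echo $\abs{\bra\psi U\ket\psi}^2$;
\item the purity $\tr\varrho_S^2$, where $\varrho_S$ is the reduced state of
$U\ket\psi$ on any set $S$ of sites.
\end{enumerate}
\end{corollary}

The circuit theorem of \cite{CGN26} is a special case of part (i).

\paragraph{Complex mean values.}
The main theorem rests on the following result.

\begin{theorem}[Zero-free regime]\label{thm:local}
Fix $q,k,T$, and let
\[
  \delta_0=\tfrac1{48}\exp\bigl(-64\cdot3^k(2T+1)\bigr).
\]
If $\norm{O_i-I}\le\delta_0$ for all $i$, then $Z(O)\ne0$.
Problem~\ref{prob:rel} at radius $\delta_0$ is tractable.
\end{theorem}

With any fixed amount of readout noise, we can also recover the phase for
observables far from the identity. Let
$\cD_\eta(B)=(1-\eta)B+\eta(\tr B/q)I$ be the one-site depolarizing map.

\begin{theorem}[Noisy readout]\label{thm:noise}
Fix $q,k,T$ and $\eta\in(0,1]$. Given $O_i$ with $\norm{O_i}\le1$, it is
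tractable to approximate the complex number $Z(\bigotimes_i\cD_\eta(O_i))$ to
additive error $\eps$.
\end{theorem}

Without noise, Theorem~\ref{thm:main} determines $Z(O)$ itself whenever it is
known to be nonnegative. We do not determine its phase in general, for example
the sign of a long Pauli string. Our algorithms are also not practical: the
exponents of the polynomials are doubly exponential in $T$.

\subsection{Related work}

\paragraph{Mean values and dynamics.}
For constant-depth circuits, a zero-free region for observables near the
identity was proved in \cite{BGM21} and treated by cluster expansion by Mann and
Minko \cite{MM24}. These arguments use the exact light cone of the circuit.
Aghaei Saem and Moosavian \cite{AM23} approach mean values of geometrically
local constant-time evolution by truncating approximate light cones. Passing
from the modulus of a mean value to an output probability of $U^\dagger OU$ is
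a standard step in this literature \cite{BGM21,BGL24}.

\paragraph{Locality estimates.}
Our norm on operators is built from iterated commutators. Lieb--Robinson bounds
for such commutators were developed by Bru and de Siqueira Pedra \cite{BP17}.
Related bounds on operator growth are due to Kuwahara \cite{Kuw16} and to
McDonough, Yin, Lucas, and Zhang \cite{MYLZ25}. Letting a weight parameter
shrink along the evolution is the Cauchy--Kovalevskaya method; see
\cite{ADHH17} for a many-body use. We prove the estimate that we need directly.

\paragraph{Interpolation.}
We turn zero-freeness into an algorithm by Barvinok's method \cite{Bar16},
applied in the time variable as Wild and Alhambra do for local observables
\cite{WA23}. Taylor coefficients are computed from connected clusters, following
\cite{PR17,HPR20}, through the polymer recursion of Gruber and Kunz \cite{GK71}.
Sampling clusters instead of listing them also appears in \cite{Che25}.
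Recovering the mass at zero from a bounded generating function on a small disc
is the analytic idea behind lossy population recovery \cite{MS13}.

\section{Technical overview}

\paragraph{The reduction to a local oracle.}
Let $Y$ be the number of sites at which the measured string differs from $x$,
and put $f(y)=\mathbb E\,y^Y$. Then $p(x)=f(0)$. Each value $f(y)$ is the mean
value of a product operator whose factors are within $\abs{y-1}$ of the
identity. It plays the role of the partition function at complex activities in
\cite{LY26}.

Li and Yang expand their test function in pure phases and obtain damping from
the measure. A quantum state need not damp phases, since it may be an
eigenstate of parity. Our expansion uses analytic continuation. For all
integers $j\ge0$ simultaneously, we write
\[
  \mathbf 1_{\{j=0\}}\approx\sum_{l<M}c_l\,y_l^{\,j},
\]
with $M=O(\log(1/\eps))$ and $\sum_l\abs{c_l}=\poly(1/\eps)$. The nodes $y_l$
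lie strictly inside the unit disc and within any prescribed constant distance
of $1$. So it suffices to solve Problem~\ref{prob:rel} at some constant radius.

\paragraph{Zero-freeness at a fixed time.}
The expansion of an evolved operator in powers of time can have a finite radius
of convergence \cite{Bou15}, so we cannot simply add up the norms of clusters.
We instead measure an operator by the norms of its iterated commutators with
one-site operators, giving weight $\nu^s$ to commutators on $s$ sites. The
unitary part of the evolution drops out of the differential inequality for this
norm. The norm therefore does not increase, provided that $\nu$ decreases
exponentially in time.

Let $Q_j=I-\ket{\psi_j}\bra{\psi_j}$ and $G=U^\dagger OU$. The vector
$v=G\ket\psi$ is annihilated by $GQ_jG^{-1}$. When every $O_i$ is close to $I$,
this operator is close to $Q_j$ in the commutator norm. A recursion on the
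first excited site then shows that $v$ cannot be orthogonal to $\ket\psi$,
which says that $Z(O)\ne0$.

\paragraph{From zero-freeness to an oracle.}
The same argument applies when $H$ is multiplied by a complex number $z$ in a
thin neighborhood of $[0,1]$. Hence $\log Z$ is determined to accuracy $\eps$
by $O(\log(n/\eps))$ Taylor coefficients at $z=0$. These are finite sums over
clusters. We list the clusters when the degree is bounded, and sample them by
percolation otherwise.

\section{Preliminaries}

We count arithmetic operations, elementary functions, spectral decompositions
of matrices of constant size, and random draws at unit cost. Bit complexity is
not tracked.

For $S\subseteq V$, let $u=(u_j)_{j\in S}$ range over tuples in which $u_j$ acts
on site $j$ and $\norm{u_j}\le1$. The maps $B\mapsto[u_j,B]$ are commuting
derivations. For $R\subseteq S$, write $\ad_R$ for their composition over
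$j\in R$, with $u$ understood. Define
\[
  d_S(B)=\sup_u\norm{\ad_SB},
  \qquad
  \cnorm B\nu=\sum_{S\subseteq V}\nu^{\abs S}d_S(B)
  \quad(0<\nu\le1).
\]
Since $d_\emptyset(B)=\norm B$, this is a norm. It is nondecreasing in $\nu$ and
invariant under adjoints. If $B$ acts on one site, then $\cnorm B1\le3\norm B$.

\begin{lemma}\label{lem:comm}
If $g$ acts on the sites of $X$, then for every $B$, $P\subseteq V$, and tuple
$u$,
\[
  \norm{[g,\ad_PB]}\le4\norm g\sum_{l\in X}d_{P\cup\{l\}}(B).
\]
\end{lemma}

\begin{proof}
Put $C=\ad_PB$. If $l\notin P$, then $d_{\{l\}}(C)\le d_{P\cup\{l\}}(B)$. If
$l\in P$, then $d_{\{l\}}(C)\le2\norm C\le2d_P(B)$. In both cases
$d_{\{l\}}(C)\le2d_{P\cup\{l\}}(B)$.

Let $\mathbb E_l$ average over conjugation by a Haar-random unitary on site $l$.
It is a contraction, and $\norm{C-\mathbb E_lC}\le d_{\{l\}}(C)$. By telescoping,
$C'=(\prod_{l\in X}\mathbb E_l)C$ satisfies
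$\norm{C-C'}\le\sum_{l\in X}d_{\{l\}}(C)$. Since $C'$ commutes with $g$, we have
$\norm{[g,C]}\le2\norm g\norm{C-C'}$.
\end{proof}

\section{The reduction framework}

A \emph{local oracle} of radius $\delta\in(0,1)$ is an algorithm for
Problem~\ref{prob:rel}. In this section, $\delta$ is a fixed constant.

\subsection{A damped exponential expansion}

\begin{lemma}\label{lem:expansion}
Let $\delta,\eps\in(0,1)$ and
$M=\lceil\frac2\delta\log\frac6{\delta\eps}\rceil$. There are explicit complex
numbers $y_l,c_l$, $0\le l<M$, with
\[
  \abs{y_l}<1,\qquad\abs{y_l-1}\le\delta,\qquad\sum_l\abs{c_l}\le3^M,
\]
such that every polynomial $f$ with $\abs f\le1$ on the unit disc satisfies
$\abs{f(0)-\sum_lc_lf(y_l)}\le\eps$.
\end{lemma}

\begin{proof}
Put $a=1-\delta/2$ and $\omega=\e^{2\pi\iu/M}$. The map
$\varphi(w)=(a+w)/(1+aw)$ is an automorphism of the unit disc with
$\varphi(-a)=0$. Set
\[
  y_l=\varphi(\omega^l/3),
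  \qquad
  c_l=\frac1M\sum_{j<M}(-3a)^j\omega^{-jl}.
\]
For $\abs w=1/3$ we have
$\abs{\varphi(w)-1}=(1-a)\abs{1-w}/\abs{1+aw}\le2(1-a)=\delta$. Also
$\sum_l\abs{c_l}\le\sum_{j<M}3^j\le3^M$.

Write $f(\varphi(w))=\sum_jg_jw^j$. Cauchy's estimate gives $\abs{g_j}\le1$.
By orthogonality of the roots of unity,
\[
  \sum_lc_lf(y_l)=\sum_{j<M}(-a)^j\sum_{s\ge0}g_{j+sM}3^{-sM},
  \qquad\text{while}\qquad
  f(0)=\sum_{j\ge0}(-a)^jg_j.
\]
Since $a>1/3$, the difference has modulus at most
\[
  \frac{a^M+2\cdot3^{-M}}{1-a}
  \le\frac{3a^M}{1-a}
  \le\frac6\delta\,\e^{-\delta M/2}\le\eps.\qedhere
\]
\end{proof}

\subsection{The oracle reduction}

\begin{proposition}\label{prop:reduction}
Problem~\ref{prob:add} with parameters $q,k,T$ reduces deterministically, in
polynomial time, to $O_\delta(\log(2/\eps))$ calls to a local oracle of radius
$\delta$ with parameters $2q,k,2T+\pi$. Each call asks for relative error
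$1/\poly_\delta(1/\eps)$, on a schedule of size $\poly(L)$ whose degree is
larger by at most one.
\end{proposition}

\begin{proof}
Adjoin a qubit to every site and put
$\ket{\widehat\psi_i}=\ket{\psi_i}\ket0$. In block form with respect to this
qubit, the matrix
\[
  \widehat O_i=
  \begin{pmatrix}
    O_i&(I-O_iO_i^\dagger)^{1/2}\\
    (I-O_i^\dagger O_i)^{1/2}&-O_i^\dagger
  \end{pmatrix}
\]
is unitary. Write $\widehat O_i=\e^{-\iu\pi g_i}$ with $g_i$ Hermitian and
$\norm{g_i}\le1$. The unitary $W=U^\dagger(\bigotimes_i\widehat O_i)U$ is
generated by a schedule of duration $2T+\pi$: run $H(t)$, then $\sum_ig_i$ for
time $\pi$, then $-H(T-t)$. Moreover,
$\bra{\widehat\psi}W\ket{\widehat\psi}=Z(O)$.

Let $\widehat Q_i=I-\ket{\widehat\psi_i}\bra{\widehat\psi_i}$ and
\[
  f(y)=\bra{\widehat\psi}W^\dagger
  \bigotimes_i\bigl(I+(y-1)\widehat Q_i\bigr)W\ket{\widehat\psi}.
\]
This is the probability generating function of $\sum_i\widehat Q_i$ in the state
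$W\ket{\widehat\psi}$. Hence $\abs f\le1$ on the unit disc, and
$f(0)=\abs{Z(O)}^2$.

Apply Lemma~\ref{lem:expansion} with accuracy $\eps^2/2$. Each $f(y_l)$ is an
instance of Problem~\ref{prob:rel} at radius $\delta$. Compute it to relative
error $3^{-M}\eps^2/2$, which is $1/\poly_\delta(1/\eps)$. As
$\abs{f(y_l)}\le1$, the resulting linear combination $\widehat p$ is within
$\eps^2$ of $f(0)$. Return $\sqrt{\max\{0,\Re\widehat p\}}$. Its error is at most
$\eps$, because $\abs{\sqrt s-\sqrt t}\le\sqrt{\abs{s-t}}$ for $s,t\ge0$.
\end{proof}

\subsection{Damping and enumeration}

The next proof follows the all-phase construction of \cite{LY26}, with readout
noise as the source of damping.

\begin{proposition}\label{prop:noise}
The task in Theorem~\ref{thm:noise} reduces deterministically, in polynomial
time, to $\poly_{q,\eta,\delta}(1/\eps)$ calls to a local oracle of radius
$\delta$ on the same schedule, each with relative error
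$1/\poly_{q,\eta,\delta}(1/\eps)$.
\end{proposition}

\begin{proof}
Put $B_i=\cD_\eta(O_i)$, $c_i=\tr O_i/q$, and $\sigma=\delta^2/(8q)$. Let
$\Lambda=\{i:\abs{c_i}<1-\sigma\}$. All $B_i$ have norm at most $1$, and for
$i\in\Lambda$ we have $\norm{B_i}\le1-\eta+\eta\abs{c_i}\le1-\eta\sigma$. Thus
\[
  \abs{Z({\textstyle\bigotimes_i}B_i)}\le\e^{-\eta\sigma\abs\Lambda}.
\]
If $\abs\Lambda>(\eta\sigma)^{-1}\log(1/\eps)$, return $0$.

Suppose that $\abs\Lambda\le(\eta\sigma)^{-1}\log(1/\eps)$. For $i\notin\Lambda$,
comparison with the Frobenius norm gives
\[
  \norm{B_i-c_iI}^2\le\tr(O_i^\dagger O_i)-q\abs{c_i}^2
  \le q(1-\abs{c_i}^2)\le2q\sigma=\delta^2/4.
\]
Since $\abs{c_i}\ge1/2$, it follows that $\norm{B_i/c_i-I}\le\delta$. For
$i\in\Lambda$, write $B_i=\delta^{-1}((I+\delta B_i)-I)$. Then
\[
  Z({\textstyle\bigotimes_i}B_i)
  =\delta^{-\abs\Lambda}\sum_{J\subseteq\Lambda}(-1)^{\abs{\Lambda\setminus J}}Z(B^J),
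\]
where $B^J$ has factors $I+\delta B_i$ on $J$, $I$ on $\Lambda\setminus J$, and
$B_i$ elsewhere. Each $B^J$ is a known scalar multiple of a valid oracle input.
Also $\sum_J\abs{Z(B^J)}\le\sum_J2^{\abs J}=3^{\abs\Lambda}$. So
$2^{\abs\Lambda}$ calls with relative error $\eps(\delta/3)^{\abs\Lambda}$
suffice.
\end{proof}

\section{The zero-free regime}

Throughout this section, $c=32\cdot3^k$.

\subsection{Propagation of the commutator norm}

We need to allow a small non-Hermitian part. A \emph{$\beta$-generator} of
duration $\tau$ is a piecewise constant operator $K(t)=\sum_XK_X(t)$,
$0\le t\le\tau$, where $K_X(t)$ acts on a set $X$ of at most $k$ sites and
\[
  \sum_{X\ni i}\norm{K_X(t)}\le3,
  \qquad
  \sum_{X\ni i}\norm{\Im K_X(t)}\le\beta
  \qquad(i\in V).
\]
Here $\Im K=(K-K^\dagger)/(2\iu)$ and $\Re K=(K+K^\dagger)/2$. Its
\emph{propagator} is $W=W(\tau)$, where $\dot W=-\iu K(t)W$ and $W(0)=I$.

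\begin{lemma}\label{lem:propagation}
Let $W$ be the propagator of a $\beta$-generator of duration $\tau$, with
$\beta\le\e^{-c\tau}$. Then every operator $B$ satisfies
\[
  \cnorm{WBW^{-1}}{\e^{-c\tau}}\le\cnorm B1.
\]
\end{lemma}

\begin{proof}
Put $B(t)=W(t)BW(t)^{-1}$ and $b_S(t)=d_S(B(t))$. These functions are Lipschitz
in $t$. Fix $S$ and a tuple $u$, and let $C(t)=\ad_SB(t)$. From
$\dot B=-\iu[K,B]$ and the Leibniz rule,
\[
  \dot C=-\iu[\Re K,C]+[\Im K,C]
  -\iu\sum_{\emptyset\ne R\subseteq S}[\ad_RK,\ad_{S\setminus R}B].
\]
The first term generates a unitary conjugation. By Duhamel's formula, the
increase of $\norm C$ over any time interval is therefore at most the integral
of the norm of the other terms.

The operator $\ad_RK_X$ vanishes unless $R\subseteq X$. In that case it acts on
$X$ and has norm at most $2^{\abs R}\norm{K_X}$. Apply Lemma~\ref{lem:comm} to
each remaining commutator and take the supremum over $u$. For almost every $t$,
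this gives
\begin{equation}
  \dot b_S\le4\beta\sum_{l\in V}b_{S\cup\{l\}}
  +4\sum_{\emptyset\ne R\subseteq S}\ \sum_{X\supseteq R}2^{\abs R}\norm{K_X}
  \sum_{l\in X}b_{(S\setminus R)\cup\{l\}}.
  \label{eq:differential}
\end{equation}

Let $\cN(t,\nu)=\sum_S\nu^{\abs S}b_S(t)$ for $0<\nu\le1$. Multiply
\eqref{eq:differential} by $\nu^{\abs S}$, sum over $S$, and collect the
coefficient of each $b_{S'}$.

In the first sum, $S'=S\cup\{l\}$. There are $\abs{S'}$ choices of $l$, and then
$S$ is $S'$ or $S'\setminus\{l\}$. The coefficient is at most
$8\beta\abs{S'}\nu^{\abs{S'}-1}$.

In the second sum, $S'=(S\setminus R)\cup\{l\}$. Since $R\ne\emptyset$, we have
$\abs S\ge\abs{S'}$, so $\nu^{\abs S}\le\nu^{\abs{S'}}$. There are $\abs{S'}$
choices of $l$ and then two choices of $S\setminus R$. The sum over $X\ni l$ and
$R\subseteq X$ of $2^{\abs R}\norm{K_X}$ is at most $3\cdot3^k$. The coefficient
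is at most $24\cdot3^k\abs{S'}\nu^{\abs{S'}}$.

Consequently, for $\beta\le\nu\le1$,
\[
  \partial_t\cN\le(8\beta+24\cdot3^k\nu)\,\partial_\nu\cN
  \le c\nu\,\partial_\nu\cN.
\]
So the Lipschitz function $t\mapsto\cN(t,\e^{-ct})$ is nonincreasing on
$[0,\tau]$.
\end{proof}

\subsection{A nonvanishing criterion}

Let $Q_j=I-\ket{\psi_j}\bra{\psi_j}$, acting on site $j$, and put
$Q_S=\prod_{j\in S}Q_j$.

\begin{lemma}\label{lem:nonvanishing}
Let $0<\nu\le1$ and let $v$ be a nonzero vector. Suppose that for every $j$
there is an operator $r_j$ with $Q_jv=r_jv$ and $\cnorm{r_j}\nu\le\nu/4$. Then
$\ip\psi v\ne0$, and every operator $B$ satisfies
\[
  \abs{\bra\psi B\ket v}\le2\cnorm B\nu\,\abs{\ip\psi v}.
\]
\end{lemma}

\begin{proof}
Define a norm on vectors by $\abs\xi_\nu=\sum_S\nu^{\abs S}\norm{Q_S\xi}$. Then
$\abs\psi_\nu=1$ and $\abs\xi_\nu\ge\norm\xi$. Iterating $Q_jB=[Q_j,B]+BQ_j$ gives
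$Q_SB=\sum_{R\subseteq S}(\ad_RB)Q_{S\setminus R}$, with $u_j=Q_j$. Hence
\begin{equation}
  \abs{B\xi}_\nu\le\cnorm B\nu\abs\xi_\nu.
  \label{eq:module}
\end{equation}

Decompose a vector according to its first excited site:
\[
  \xi=\ip\psi\xi\,\psi+\sum_j\xi_j,
  \qquad
  \xi_j=Q_j\prod_{l<j}(I-Q_l)\,\xi.
\]
If $S$ contains a site smaller than $j$, then $Q_S\xi_j=0$. Otherwise,
$\norm{Q_S\xi_j}\le\norm{Q_{S'}\xi}$, where $S'=S\cup\{j\}$ has minimum $j$. A
nonempty set $S'$ thus determines $j$, and it arises only from $S=S'$ and
$S=S'\setminus\{j\}$. Therefore
\begin{equation}
  \sum_j\abs{\xi_j}_\nu\le(1+\nu^{-1})\abs\xi_\nu\le\frac2\nu\abs\xi_\nu.
  \label{eq:first-site}
\end{equation}

Let $M=\max_{\xi\ne0}\abs{\ip\xi v}/\abs\xi_\nu$. It is finite, and it is
positive because $v\ne0$. Since $Q_j\xi_j=\xi_j$,
\[
  \ip{\xi_j}v=\ip{\xi_j}{Q_jv}=\ip{\xi_j}{r_jv}=\ip{r_j^\dagger\xi_j}v.
\]
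By \eqref{eq:module} and \eqref{eq:first-site},
\[
  \abs{\ip\xi v}
  \le\norm\xi\,\abs{\ip\psi v}+M\,\frac\nu4\sum_j\abs{\xi_j}_\nu
  \le\Bigl(\abs{\ip\psi v}+\frac M2\Bigr)\abs\xi_\nu.
\]
Maximizing over $\xi$ gives $M\le2\abs{\ip\psi v}$, so $\ip\psi v\ne0$. The last
assertion follows by taking $\xi=B^\dagger\psi$ and using \eqref{eq:module}.
\end{proof}

\subsection{Zero-freeness at complex times}

For $z\in\C$, let $U_z$ be the propagator of $zH(t)$ on $[0,T]$. Its inverse is
the propagator of $-zH(T-t)$. Put
\[
  \mu=\e^{-c(2T+1)},
  \qquad
  D=\{z\in\C:\abs z<3,\ \abs{\Im z}<\mu\}.
\]
The constant in Theorem~\ref{thm:local} is $\delta_0=\mu^2/48$.

\begin{proposition}\label{prop:zero-free}
Suppose that $\norm{O_i-I}\le\delta_0$ for all $i$. There is an analytic
function $F$ on $D$ with
\[
  \e^{F(z)}=\bra\psi U_z^{-1}OU_z\ket\psi,
  \qquad
  \abs{F(z)}\le n.
\]
In particular, $Z(O)=\e^{F(1)}\ne0$.
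\end{proposition}

\begin{proof}
Define $A_i=\log O_i$ by the power series at $I$. Then
$\norm{A_i}\le2\delta_0=\mu^2/24$, and $O=\e^A$ with $A=\sum_iA_i$. Fix $z\in D$
and set
\[
  G(s)=U_z^{-1}\e^{sA}U_z,
  \qquad
  r_j(s)=Q_j-G(s)Q_jG(s)^{-1}.
\]

For $\abs s\le24/\mu$ we have $\norm{sA_i}\le\mu$. Thus $G(s)$ is the propagator
of a $\mu$-generator of duration $2T+1$: run $zH(t)$, then $\iu sA$ for unit
time, then $-zH(T-t)$. Lemma~\ref{lem:propagation} and $\cnorm{Q_j}1\le3$ give
$\cnorm{r_j(s)}\mu\le6$ on this disc. The function $r_j$ is entire and
$r_j(0)=0$. The Schwarz lemma, applied after composing with linear functionals
of norm one, yields
\[
  \cnorm{r_j(s)}\mu\le6\cdot\frac\mu{24}=\frac\mu4
  \qquad(\abs s\le1).
\]

Let $s\in[0,1]$. The vector $v=G(s)\ket\psi$ is nonzero, and
$G(s)Q_jG(s)^{-1}v=G(s)Q_j\ket\psi=0$. Hence $Q_jv=r_j(s)v$. By
Lemma~\ref{lem:nonvanishing}, $\Phi(s,z)=\bra\psi G(s)\ket\psi$ is nonzero.

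Next, $\partial_sG=\sum_i(U_z^{-1}A_iU_z)G$. Lemma~\ref{lem:propagation}, with
duration $T$, gives $\cnorm{U_z^{-1}A_iU_z}\mu\le3\norm{A_i}$. The second
assertion of Lemma~\ref{lem:nonvanishing} now shows that
\[
  \abs{\partial_s\Phi(s,z)/\Phi(s,z)}\le6\sum_i\norm{A_i}\le n.
\]
Since $\Phi(0,z)=1$, the function
$F(z)=\int_0^1\partial_s\Phi(s,z)/\Phi(s,z)\,\mathrm ds$ has the stated
properties.
\end{proof}

\section{The local complex oracle}

Assume that $\norm{O_i-I}\le\delta_0$ for all $i$, and let
$F(z)=\sum_lF_lz^l$ be the expansion at $0$ of the function in
Proposition~\ref{prop:zero-free}. Put $o_i=\bra{\psi_i}O_i\ket{\psi_i}$, so that
$\e^{F_0}=\prod_io_i$.

\subsection{Computing Taylor coefficients}

\begin{lemma}\label{lem:coefficients}
Let $m\ge1$ and $\xi\in(0,1)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A randomized algorithm approximates each of $F_1,\dots,F_m$ to additive
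error $\xi$, with total failure probability at most $\zeta$, in time
$\poly(L)\,C^m\xi^{-2}\log(2/\zeta)$, where $C=C(q,k,T)$.
\item If the degree is at most $\Delta$, a deterministic algorithm computes them
exactly in time $\poly(L)\,C^m$, where $C=C(q,k,\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Polymer weights.}
Let $J_X=\int_0^T\norm{h_X(t)}\,\mathrm dt$, so that $\sum_{X\ni i}J_X\le T$.
Discard the sets with $J_X=0$. For $\Gamma\subseteq\cE$, let $V(\Gamma)$ be the
union of its sets, and let $U_{\Gamma,z}$ be the propagator in which only the
terms indexed by $\Gamma$ are kept. Define
\[
  Z_\Gamma(z)=\frac{\bra\psi U_{\Gamma,z}^{-1}OU_{\Gamma,z}\ket\psi}{\prod_io_i},
  \qquad
  w_\Gamma=\sum_{\Gamma'\subseteq\Gamma}(-1)^{\abs{\Gamma\setminus\Gamma'}}Z_{\Gamma'}.
\]
The sites outside $V(\Gamma)$ cancel in $Z_\Gamma$. Multiplying truncated power
series of matrices of dimension at most $q^{k\abs\Gamma}$, one time interval at
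a time, computes $w_\Gamma$ modulo $z^{m+1}$ in time
$\poly(L,m)\,2^{O_{q,k}(\abs\Gamma)}$.

Expand the exponentials in both propagators. Then $w_\Gamma$ is the sum of the
terms that use every set in $\Gamma$ and no other set. In particular,
$z^{\abs\Gamma}$ divides $w_\Gamma$. Let $\norm w_+$ denote the sum of the moduli
of the coefficients of a power series $w$. Replace each operator in the
expansion by its norm, and use $\norm{O_i}/\abs{o_i}\le2$. This gives
\begin{equation}
  \norm{w_\Gamma}_+\le2^{k\abs\Gamma}\prod_{X\in\Gamma}(\e^{2J_X}-1).
  \label{eq:weight}
\end{equation}

A \emph{polymer} is a nonempty family $\gamma\subseteq\cE$ whose intersection
graph is connected. Both $Z_\Gamma$ and $w_\Gamma$ factor over the connected
components of $\Gamma$. Therefore $Z_\cE=\sum_\Gamma w_\Gamma$ is the sum of
$\prod_\gamma w_\gamma$ over all collections of polymers with disjoint site
sets.

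\emph{The recursion.}
Let $\Xi(S)$ be this sum restricted to collections that avoid $S\subseteq V$,
and let $\rho(S)=\Xi(S)/\Xi(\emptyset)$, as a formal power series. Then
$\rho(\emptyset)=1$. Since $F'=Z_\cE'/Z_\cE$, the product rule gives
\begin{equation}
  zF'(z)=\sum_\gamma zw_\gamma'(z)\,\rho(V(\gamma)).
  \label{eq:derivative}
\end{equation}
Let $S\ne\emptyset$ and $i=\min S$. A collection avoiding $S\setminus\{i\}$
either avoids $i$ or covers it with exactly one polymer. Hence
\begin{equation}
  \rho(S)=\rho(S\setminus\{i\})
  -\sum_{\gamma:\,V(\gamma)\cap S=\{i\}}w_\gamma\,\rho(S\cup V(\gamma)).
  \label{eq:recursion}
\end{equation}

A \emph{history} starts with a polymer $\gamma_0$ and the set $S=V(\gamma_0)$.
While $S$ is nonempty, it makes one of two moves, with $i=\min S$. It either
deletes $i$ from $S$, or it attaches a polymer $\gamma$ with
$V(\gamma)\cap S=\{i\}$ and replaces $S$ by $S\cup V(\gamma)$. If its polymers
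are $\gamma_0,\dots,\gamma_r$, its \emph{size} is $\sum_a\abs{\gamma_a}$ and its
\emph{weight} is $zw_{\gamma_0}'\prod_{a\ge1}(-w_{\gamma_a})$.

Substitute \eqref{eq:recursion} repeatedly into \eqref{eq:derivative}. A branch
whose size exceeds $m$ vanishes modulo $z^{m+1}$. A branch of size at most $m$
makes at most $m$ attachments and $km$ deletions. Thus the substitution
terminates, and modulo $z^{m+1}$ the series $zF'=\sum_llF_lz^l$ is the total
weight of the histories of size at most $m$.

\emph{Bounded degree.}
Consider a polymer of size $s$ that covers a given site. Traversing a spanning
tree lists it by a sequence of $2s$ sets in which the first covers that site and
consecutive sets intersect. There are at most $(k\Delta)^{2s}$ such sequences. A
history is specified by a starting site, its pattern of moves, the sizes of its
polymers, and their shapes. So there are at most
\[
  n\cdot2^{(k+1)m+1}\cdot2^m\cdot(k\Delta)^{2m}
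\]
histories of size at most $m$. Listing them, removing duplicates, and adding
their weights proves (ii).

\emph{Unbounded degree.}
Declare each $X\in\cE$ open independently with probability $1-\e^{-2J_X}$. For a
polymer $\gamma$ and a site $i\in V(\gamma)$, the probability that $\gamma$ is
the open component covering $i$ equals
\[
  \pi(\gamma)=\prod_{X\in\gamma}(\e^{2J_X}-1)
  \prod_{X:\,X\cap V(\gamma)\ne\emptyset}\e^{-2J_X}.
\]
The second product is at least $\e^{-2Tk\abs\gamma}$. By \eqref{eq:weight},
\begin{equation}
  \norm{w_\gamma}_+\le(2\e^{2T})^{k\abs\gamma}\,\pi(\gamma).
  \label{eq:importance}
\end{equation}

Generate a random history as follows. Choose $i$ uniformly from $V$, let
$\gamma_0$ be the open component covering $i$, and abort unless $\gamma_0$ is
nonempty and $i=\min V(\gamma_0)$. At each move, toss a fair coin. On heads,
delete $\min S$. On tails, attach the component covering $\min S$ in a fresh
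percolation, and abort if this is not a legal move. Also abort as soon as the
size exceeds $m$.

A history of size at most $m$ with $t$ moves is produced with probability
$n^{-1}2^{-t}\prod_a\pi(\gamma_a)$. Output its weight divided by this
probability, modulo $z^{m+1}$, and output zero after an abort. This estimator is
unbiased for $zF'$ modulo $z^{m+1}$. Since $\norm\cdot_+$ is submultiplicative,
\eqref{eq:importance} bounds each of its coefficients by
\[
  \Theta=nm\,2^{(k+1)m}(2\e^{2T})^{km}.
\]
One sample costs $\poly(L)\,2^{O_{q,k}(m)}$. By Hoeffding's inequality,
averaging $O(\Theta^2\xi^{-2}\log(2m/\zeta))$ samples proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}
Proposition~\ref{prop:zero-free} gives $Z(O)\ne0$. For the algorithm, we use the
logarithmic map from a disc to a strip, as in \cite{Bar16,WA23}. Put
\[
  \kappa=\mu/2,\qquad
  \alpha=1-\e^{-1/\kappa},\qquad
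  R=1+\e^{-1/\kappa},\qquad
  \chi(w)=-\kappa\log(1-\alpha w).
\]
Then $\chi(0)=0$, $\chi(1)=1$, and all Taylor coefficients of $\chi$ are
nonnegative. For $\abs w\le R$ we have $\abs{\alpha w}\le1-\e^{-2/\kappa}$, so
\[
  -\kappa\log2\le\Re\chi(w)\le2,
  \qquad
  \abs{\Im\chi(w)}\le\kappa\pi/2<\mu.
\]
Thus $\chi(w)\in D$. Write $F(\chi(w))=\sum_jg_jw^j$. Cauchy's estimate gives
$\abs{g_j}\le nR^{-j}$.

Let $m$ be the least positive integer with $nR^{-m}/(R-1)\le\eps/4$. Then
$m=O_{k,T}(\log(2n/\eps))$, and $\sum_{j\le m}g_j$ is within $\eps/4$ of $F(1)$.
Moreover,
\[
  \sum_{j\le m}g_j=F_0+\sum_{l=1}^m\lambda_lF_l,
  \qquad
  \lambda_l=\sum_{j\le m}[w^j]\,\chi(w)^l\in[0,1].
\]
Use Lemma~\ref{lem:coefficients} to obtain estimates $\widehat F_l$ with error
at most $\eps/(4m)$, and return
\[
  \widehat Z=\Bigl(\prod_io_i\Bigr)\exp\Bigl(\sum_{l=1}^m\lambda_l\widehat F_l\Bigr).
\]
The total error in the exponent is at most $\eps/2$, so the relative error is at
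most $\e^{\eps/2}-1\le\eps$. Since $C^m=\poly(n/\eps)$, both running times are
as claimed.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local}, with parameters $2q,k,2T+\pi$, supplies the local
oracle required by Proposition~\ref{prop:reduction}. Its radius depends only on
$k$ and $T$. The reduction raises the degree by at most one, so the
deterministic oracle is available when the degree is bounded. In the randomized
case, divide the failure probability equally among the calls.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case we apply Theorem~\ref{thm:main} to an operator with $Z(O)\ge0$. For
(i), take $O_i=\ket{x_i}\bra{x_i}$ on the measured sites and $O_i=I$ elsewhere.
For (ii), take $O_i=\ket{\phi_i}\bra{\phi_i}$.

For (iii), use two copies of the system and merge corresponding sites. The terms
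$\frac12(h_X(t/2)\otimes I+I\otimes h_X(t/2))$ form a schedule of duration $2T$
that generates $U\otimes U$. Let $O_i$ swap the two copies for $i\in S$, and let
$O_i=I$ elsewhere. The mean value is $\tr\varrho_S^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Use Proposition~\ref{prop:noise} with $\delta=\delta_0$, and answer its oracle
calls by Theorem~\ref{thm:local}. In the randomized case, divide the failure
probability among the calls as before.
\end{proof}

\paragraph{AI Disclosure}
This paper, including its proofs, was written by an AI system and has not been
checked by a human referee.

\end{document}
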